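\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gam}{\Gamma}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Expanders and boundedly many homology classes]{Expanders, right-angled Artin groups, and boundedly many homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flores, Kahrobaei and Koberda characterized expander graphs through the cup product $H^1\times H^1\to H^2$ of the associated right-angled Artin groups. The dimension of the target of this pairing grows linearly with the graph. We show that in characteristic zero it is enough to evaluate the cup product on a bounded number of homology classes, and for every expander family we determine the least such number to within three. For graphs with a perfect matching the number is exactly three. Over an arbitrary field, $O(n^{\epsilon})$ classes suffice for expanders on $n$ vertices. The main ingredient is that the adjacency matrix of any expander graph, together with one suitable diagonal matrix, is a dimension expander in characteristic zero.
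\end{abstract}

\maketitle

\section{Introduction}

An expander family combines strong connectivity with a bounded amount of data at each vertex. Its best known analogues in linear algebra, dimension expanders and quantum expanders, are likewise given by a bounded number of matrices. In this paper we show that the cohomological characterization of expanders also needs only a bounded number of bilinear forms.

Let $\gam$ be a finite simplicial graph. The \emph{right-angled Artin group} $A(\gam)$ has one generator for each vertex, and one commutation relation for each edge. Let $L$ be a field. Flores, Kahrobaei and Koberda~\cite{FKK} attach a Cheeger constant to every symmetric or anti-symmetric vector-valued pairing. They prove that the constant of
\[\smile\colon H^1(A(\gam),L)\times H^1(A(\gam),L)\to H^2(A(\gam),L)\]
equals the Cheeger constant $h_\gam$ of the graph, and they deduce a characterization of expander families which is intrinsic to the groups~\cite[Theorems 1.2 and 1.3]{FKK}.

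This pairing consists of one scalar form for each edge of $\gam$. To use fewer forms, choose classes $\sigma=(\sigma_1,\ldots,\sigma_k)$ in $H_2(A(\gam),\Z)$, and set
\[q_\sigma(u,v)=\big(\langle u\smile v,\sigma_1\rangle,\ldots,\langle u\smile v,\sigma_k\rangle\big)\in L^k.\]
We write $h_\sigma$ for the Cheeger constant of $q_\sigma$; the definitions are recalled in Section~\ref{sec:defs}. One always has $h_\sigma\leq h_\gam$, and the theorem of~\cite{FKK} gives equality when $\sigma$ is a basis.

The number of classes that are really needed is governed by the \emph{star number} $r(\gam)$. This is the least $r$ such that the vertices of $\gam$ can be covered by disjoint stars, each having between $1$ and $r$ edges. Thus $r(\gam)=1$ means that $\gam$ has a perfect matching. For a connected graph, $r(\gam)$ is at most the maximum valence, and it is at most $2$ if $\gam$ is regular. Throughout, $c_d$ and $K_d$ denote positive constants depending only on $d$.

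\begin{thm}\label{thm:cheeger}
Let $\gam$ be a connected graph of valence at most $d$. There is a tuple $\sigma$ of $r(\gam)+3$ classes in $H_2(A(\gam),\Z)$ such that
\[c_d\,h_\gam^2\leq h_\sigma\leq h_\gam\]
over every field of characteristic zero. If $\gam$ has a perfect matching, then three classes suffice.
\end{thm}

Together with two lower bounds on the number of classes, this gives our main result.

\begin{thm}\label{thm:main}
Let $L$ have characteristic zero. A sequence $\{\gam_i\}_{i\in\N}$ of finite simplicial graphs is a graph expander family if and only if the following hold.
\begin{enumerate}
\item The ranks of the groups $A(\gam_i)$ tend to infinity.
\item Centralizers of nontrivial elements of these groups have uniformly bounded rank.
\item For some $k$ independent of $i$, there are tuples $\sigma^{(i)}\in H_2(A(\gam_i),\Z)^k$ with $\inf_i h_{\sigma^{(i)}}>0$.
\end{enumerate}
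In that case $\{(H^1(A(\gam_i),L),L^k,q_{\sigma^{(i)}})\}_{i\in\N}$ is a vector space expander family. With $r=\sup_i r(\gam_i)$, the least possible $k$ satisfies
\[\max\{3,r\}\leq k\leq r+3,\]
and it equals $3$ when $r=1$.
\end{thm}

In particular, five classes suffice for regular expanders of any valence, three suffice for regular bipartite expanders, and two never suffice. Without any assumption on the field we prove the following.

\begin{thm}\label{thm:field}
Let $\gam$ be a connected graph on $n$ vertices, of valence at most $d$, and let $t\geq 1$ be an integer. There is a tuple $\sigma$ of at most $K_d\,t\,n^{1/t}$ classes in $H_2(A(\gam),\Z)$ such that $h_\sigma\geq c_d\,h_\gam/t$ over every field.
\end{thm}

So in every characteristic, the linear number of classes used in~\cite{FKK} can be lowered to $O(n^\epsilon)$ for any fixed $\epsilon>0$. We have not been able to decide whether a bounded number suffices in positive characteristic.

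The problem of relating vector space expanders to dimension expanders is raised in the introduction of~\cite{FKK}. Our proof of Theorem~\ref{thm:cheeger} gives one such relation, since it derives the former kind of expansion from the latter. The dimension expanders it uses are supplied by the next result.

\begin{thm}\label{thm:dim}
Let $\gam$ be a connected graph on $n$ vertices, of valence at most $d$, with adjacency matrix $N$. There is a diagonal matrix $D$, with integer entries between $1$ and $K_d$, such that
\[\dim(F+NF+DF)-\dim F\geq c_d\,h_\gam^2\min\{\dim F,\,n-\dim F\}\]
for every field $L$ of characteristic zero and every subspace $F\subset L^n$.
\end{thm}

Two matrices is the least possible number for a dimension expander, by the rational canonical form. Theorem~\ref{thm:dim} in turn comes from Theorem~\ref{thm:quantum}, which places a quantum expander of bounded degree on every expander graph.

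Dimension expanders of bounded degree are known to exist over all fields~\cite{LZ,BY}; see~\cite{JR} for recent sharp results on random matrices. The issue here is that the supporting graph is prescribed. For a prescribed graph, Li, Qiao, Wigderson, Wigderson and Zhang~\cite{LQWWZ} show that vertex expansion equals the dimension expansion of a tuple with one matrix for each oriented edge. Lancien and Youssef~\cite{LY} obtain quantum expanders with spectral gap of optimal order from suitable prescribed graphs, but need both the valence and the number of matrices to be at least polylogarithmic in $n$. Harrow~\cite{Harrow} treats Cayley graphs using irreducible representations.

The closest construction to ours is that of Hastings and Harrow~\cite[Theorem 4]{HH}. They adjoin one diagonal unitary to a set of permutations, under the hypothesis that these also expand on ordered pairs of distinct points. As they observe, that hypothesis can fail for an expander. We borrow their use of a diagonal unitary and of the walk on pairs, and remove the hypothesis by killing this walk with a random coloring. The passage from a spectral gap to dimension expansion is due to Lubotzky and Zelmanov~\cite{LZ}.

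Section~\ref{sec:defs} contains the definitions and the lower bounds on $k$. Section~\ref{sec:dim} proves Theorem~\ref{thm:dim}. Section~\ref{sec:cheeger} constructs the homology classes and proves Theorems~\ref{thm:cheeger} and~\ref{thm:main}. Section~\ref{sec:field} treats arbitrary fields.

\section{Expanders and homology classes}\label{sec:defs}

All graphs are finite and simplicial, and have at least three vertices. Subgraphs need not be full. We write $X$ for the vertex set of $\gam$ and $n=|X|$. Constants implied by $O(\cdot)$ depend only on the valence bound $d\geq2$.

\subsection{Cheeger constants}
For $A\subset X$, let $\partial A$ be the set of vertices outside $A$ having a neighbor in $A$. Then
\[h_\gam=\min_{0<|A|\leq n/2}\frac{|\partial A|}{|A|}.\]
Taking $|A|=\lfloor n/2\rfloor$ shows that $h_\gam\leq 2$. A \emph{graph expander family} is a sequence of graphs of bounded valence whose sizes tend to infinity and whose Cheeger constants have positive infimum.

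Let $q\colon V\times V\to W$ be an alternating pairing. For a subspace $F\subset V$, let $C=\{v\mid q(F,v)=0\}$. Following~\cite{FKK}, put
\[h_F=\frac{\dim V-\dim F-\dim C+\dim(C\cap F)}{\dim F}=\frac{\codim(F+C)}{\dim F}.\]
The \emph{Cheeger constant} of $q$ is the minimum of $h_F$ over $0<\dim F\leq(\dim V)/2$. The \emph{$q$--valence} is at most $d$ if $V$ has two bases such that each vector of the first pairs nontrivially with at most $d$ vectors of the second. A \emph{vector space expander family} is a sequence of pairings with $\dim V\to\infty$, bounded $q$--valence, and Cheeger constants bounded away from zero.

\subsection{Homology classes as alternating matrices}
The vertex duals identify $H^1(A(\gam),L)$ with $L^X$. The group $H_2(A(\gam),\Z)$ is free abelian on the tori corresponding to the edges, and on the torus of $\{a,b\}$ the class $u\smile v$ takes the value $\pm(u_av_b-u_bv_a)$; see~\cite[Section 3.1]{FKK}. We may therefore identify classes with alternating integer matrices $B$ supported on the edges of $\gam$, the associated form being $u^TBv$.

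\begin{lem}\label{lem:upper}
For every tuple $\sigma$ and every field, $h_\sigma\leq h_\gam$, and the $q_\sigma$--valence is at most the maximum valence of $\gam$.
\end{lem}
\begin{proof}
If $F=L^A$, then $C$ contains $L^{X\setminus(A\cup\partial A)}$, so $\codim(F+C)\leq|\partial A|$. For the valence, use the vertex basis twice.
\end{proof}

\subsection{Lower bounds on the number of classes}
We use two classical results. The first is the star factor theorem~\cite{AK}: for $r\geq2$, one has $r(\gam)\leq r$ if and only if $|I|\leq r|\partial I|$ for every independent set $I$. By counting edges, it gives the bounds on $r(\gam)$ stated in the introduction.

The second is Scharlau's classification of pairs of alternating forms over an arbitrary field~\cite{Scharlau}. Such a pair is an orthogonal sum of pairs
\[\begin{pmatrix}0&M_1\\-M_1^T&0\end{pmatrix},\qquad\begin{pmatrix}0&M_2\\-M_2^T&0\end{pmatrix},\]
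where $(M_1,M_2)$ is a Kronecker block. That is, either one $M_i$ is an identity matrix and the other is a companion matrix, or the block is $\big((I\ 0),(0\ I)\big)$ of size $m\times(m+1)$, or it is the transpose of the latter.

\begin{prop}\label{prop:lower}
Let $\sigma$ be a tuple of $k$ classes, and let $L$ be any field.
\begin{enumerate}
\item If $k\leq2$, then $h_\sigma\leq 2/\lfloor n/2\rfloor$.
\item If $2\leq k<r(\gam)$, then $h_\sigma=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The basis of each summand above can be ordered so that two vectors pair nontrivially only if they are consecutive or one of them is last. Concatenate these bases, and let $F$ be spanned by the first $\lfloor n/2\rfloor$ vectors. All but at most two of the remaining vectors lie in $C$.

(2) There is an independent set $I$ with $|I|>k|\partial I|$. Each of the $k$ matrices maps $L^I$ into $L^{\partial I}$, so they have a common kernel vector $v\neq0$. For $F=Lv$ we get $C=L^X$.
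\end{proof}

\section{Colorings, spectral gaps and dimension expanders}\label{sec:dim}

Let $\gam$ be connected of valence at most $d$, and write $h=h_\gam$. By Vizing's theorem, its edges can be partitioned into $p=d+1$ matchings. Let $\pi_i$ be the involution of $X$ which exchanges the ends of each edge in the $i^{th}$ matching and fixes all other vertices. We also write $\pi_i$ for its permutation matrix.

\subsection{Killing the walk on pairs}
For $g\colon X\to\CC$, let $\mathcal E(g)=\sum|g(a)-g(b)|^2$, summed over the edges. We recall Cheeger's inequality in the form
\begin{equation}\label{eq:cheeger}
\mathcal E(g)\geq\frac{h^2}{2d}\|g\|^2\qquad\text{if $|\mathrm{supp}\,g|\leq n/2$, or if $\textstyle\sum_a g(a)=0$.}
\end{equation}
In the first case, integration over the level sets of $|g|^2$ and the Cauchy--Schwarz inequality give
\[h\|g\|^2\leq\sum\big||g(a)|^2-|g(b)|^2\big|\leq\big(2d\,\mathcal E(g)\big)^{1/2}\|g\|.\]
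In the second case we may take $g$ real, subtract a median, and apply the first case to the positive and negative parts.

Let $\Omega$ be the set of ordered pairs of distinct vertices. On $\ell^2(\Omega)$, consider the Markov operator
\[M=\frac1{2p}\sum_{i=1}^p(I+\pi_i\otimes\pi_i),\]
which satisfies $0\leq M\leq I$. The corresponding walk need not be irreducible. Set
\[\lambda=\frac{h^2}{4dp}\leq\frac16,\qquad \kappa=16d^4.\]

\begin{lem}\label{lem:kill}
There is a map $\chi\colon X\to\{1,\ldots,\kappa\}$ such that $\|\Pi M\Pi\|\leq1-\lambda/3$, where $\Pi$ is the coordinate projection of $\ell^2(\Omega)$ onto the pairs $(a,b)$ with $\chi(a)=\chi(b)$.
\end{lem}
\begin{proof}
If $n\leq\kappa$, take $\chi$ injective. Otherwise $n>256$, and we choose the values of $\chi$ independently and uniformly. Put $Q=\Pi M\Pi$. The trace of $Q^\ell$ is at most the sum, over all starting pairs, of the probability that the walk $(a_t,b_t)_{0\leq t\leq\ell}$ satisfies $\chi(a_t)=\chi(b_t)$ for all $t$.

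Fix a trajectory, and let $A=\{a_0,\ldots,a_\ell\}$. Since $a_t\neq b_t$, no vertex of $A$ is isolated in the auxiliary graph with edges $\{a_t,b_t\}$. A spanning forest of this graph therefore has at least $|A|/2$ edges. So a random $\chi$ satisfies all of the equalities with probability at most
\[\kappa^{-|A|/2}=(4d^2)^{-|A|}.\]

The set $A$ is connected in $\gam$ and contains $a_0$. There are at most $d^{2m}$ such sets of size $m$, since each is traced out by a tour of a spanning tree. The first coordinate moves according to $M_1=\frac1{2p}\sum_i(I+\pi_i)\geq0$, and $\langle g,(I-M_1)g\rangle=\mathcal E(g)/2p$. If $|A|=m\leq n/2$, then by~\eqref{eq:cheeger} the compression of $M_1$ to $A$ has norm at most $1-\lambda$. In that case the first coordinate stays in $A$ for $\ell$ steps with probability at most $\sqrt m\,(1-\lambda)^\ell$. Summing over $A$, we find
\[\EE\tr Q^\ell\leq n^2\Big((1-\lambda)^\ell\sum_{m\geq1}\sqrt m\,4^{-m}+\sum_{m>n/2}4^{-m}\Big)\leq n^2\Big(\frac12e^{-\lambda\ell}+2^{-n}\Big).\]

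Take $\ell=\lceil4\lambda^{-1}\log n\rceil\leq5\lambda^{-1}\log n$. The right side is then at most $n^{-2}$. As $Q\geq0$, some $\chi$ satisfies
\[\|Q\|\leq n^{-2/\ell}\leq e^{-2\lambda/5}\leq1-\lambda/3.\qedhere\]
\end{proof}

\subsection{A quantum expander on every expander graph}
Let $\|\cdot\|_2$ denote the Hilbert--Schmidt norm.

\begin{thm}\label{thm:quantum}
There is a diagonal matrix $Z$, whose diagonal entries are $\kappa^{th}$ roots of unity, such that every complex $n\times n$ matrix $T$ of trace zero satisfies
\[\|T-ZTZ^*\|_2^2+\sum_{i=1}^{p}\|T-\pi_iT\pi_i\|_2^2\geq c_d\,h^2\|T\|_2^2.\]
\end{thm}
\begin{proof}
Let $Z_{aa}=\exp(2\pi\sqrt{-1}\,\chi(a)/\kappa)$, with $\chi$ as in Lemma~\ref{lem:kill}. All of the conjugations preserve the orthogonal splitting into diagonal and off-diagonal matrices, so we may treat the two parts separately. If $T$ is diagonal, then the left side is $2\mathcal E(T)$ and~\eqref{eq:cheeger} applies.

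If $T$ has zero diagonal, regard it as a vector in $\ell^2(\Omega)$, and write $T=T_0+T_1$ with $T_0=\Pi T$. Distinct $\kappa^{th}$ roots of unity are at distance at least $4/\kappa$, so
\[\|T_1\|_2\leq\frac\kappa4\|T-ZTZ^*\|_2.\]
By Lemma~\ref{lem:kill} and the inequalities $0\leq I-M\leq I$,
\[\frac\lambda3\|T_0\|_2^2\leq\langle T_0,(I-M)T_0\rangle\leq2\langle T,(I-M)T\rangle+2\|T_1\|_2^2.\]
Since $\langle T,(I-M)T\rangle=\frac1{4p}\sum_i\|T-\pi_iT\pi_i\|_2^2$, the theorem follows.
\end{proof}

\subsection{The adjacency matrix and one diagonal matrix}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Choose greedily a coloring $\rho$ of $X$ with $d^2+1$ colors which is injective on every closed neighborhood. Label the vertex $a$ by
\[\big(\chi(a),\rho(a),\rho(\pi_1a),\ldots,\rho(\pi_pa)\big).\]
There are $O(1)$ labels. Number them, and let $D_{aa}$ be the number of the label of $a$.

A subspace $F\subset L^n$ is defined over a finitely generated subfield of $L$, which embeds in $\CC$. Since $N$ and $D$ are integral, we may assume that $L=\CC$.

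The coordinate projection $P_\mu$ onto the vertices with label $\mu$ is a polynomial in $D$ of degree $O(1)$, and so is $Z$. Moreover,
\[\pi_iP_\mu=P'(N+I)P_\mu,\]
where $P'$ projects onto the vertices whose $\rho$--color is the value $\rho(\pi_ia)$ recorded in $\mu$. Hence each $U\in\{Z,\pi_1,\ldots,\pi_p\}$ is obtained from $N$, $D$ and scalars by $O(1)$ additions and multiplications.

Put $s=\dim(F+NF+DF)-\dim F$ and $\delta(T)=\dim(F+TF)-\dim F$. Both $\delta(T+T')$ and $\delta(TT')$ are at most $\delta(T)+\delta(T')$. Therefore $\delta(U)=O(s)$ for each $U$ as above.

We conclude as in~\cite{LZ}. Let $P$ be the orthogonal projection onto $F$, and let $m=\dim F$. Then $\tr(PUPU^*)\geq\dim(F\cap UF)=m-\delta(U)$, so
\[\|P-UPU^*\|_2^2\leq2\delta(U)=O(s).\]
Theorem~\ref{thm:quantum}, applied to $T=P-\frac mnI$, gives $h^2m(n-m)/n=O(s)$, as required.
\end{proof}

\section{Cheeger constants from few classes}\label{sec:cheeger}

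Let $\gam$ be connected of valence at most $d$, and put $r=r(\gam)$. We will turn a subspace $F$ with small $h_F$ into an endomorphism which nearly commutes with the adjacency matrix of a spanning subgraph. The field $L$ is arbitrary until Subsection~\ref{sec:proofs}.

\subsection{A bipartite subgraph built from stars}
Cover $X$ by disjoint stars having between $1$ and $r$ edges, using as many stars as possible. If two distinct stars each have at least two edges, then no edge of $\gam$ joins a leaf of one to a leaf of the other. Otherwise those two leaves could be split off as a new star.

For each pair of stars joined by an edge of $\gam$, select one such edge. Give each vertex a sign so that the ends of every star edge have opposite signs. Subject to this, maximize the number of selected edges whose ends have opposite signs, and call these edges \emph{links}. Let $\Lambda$ be the bipartite spanning subgraph formed by the stars and the links. From now on, $N$ is the adjacency matrix of $\Lambda$.

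\begin{lem}\label{lem:sub}
We have $h_\Lambda\geq c_d\,h_\gam$.
\end{lem}
\begin{proof}
Let $E_\gam(A)$ and $E_\Lambda(A)$ count the edges leaving $A\subset X$ in the two graphs. Put $b=E_\Lambda(A)$, and let $A'$ be the union of the stars contained in $A$. Each star meeting $A\setminus A'$ has an edge leaving $A$, so $|A\setminus A'|\leq db$. Replacing $A$ by $A'$ thus changes either count by at most $d^2b$.

At least half of the selected edges leaving $A'$ are links, since otherwise reversing all signs in $A'$ would produce more links. Hence $E_\gam(A')\leq2(d+1)^2E_\Lambda(A')$. It follows that
\[|\partial_\gam A|\leq E_\gam(A)=O(b)=O(|\partial_\Lambda A|).\qedhere\]
\end{proof}

In particular, $\Lambda$ is connected. Number the vertices of a star with $m$ edges by \emph{positions} $0,\ldots,m$, with the center in position $0$. If $m=1$, choose as center an endpoint of a link, which is possible since $n\geq3$. Call the vertices in positions $0$ and $1$ \emph{principal}, and the others \emph{secondary}. By the choice of the stars, no link joins two secondary vertices.

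Let $D$ be the matrix given by Theorem~\ref{thm:dim} for $\Lambda$. Choose a coloring $\rho$ of $X$ with $O(1)$ colors in which distinct vertices at $\Lambda$--distance at most $6$ have distinct colors. The \emph{label} of a vertex $a$ consists of its sign, the entry $D_{aa}$, the color $\rho(a)$, and the set of colors of its neighbors in $\Lambda$. The \emph{type} of a star is the list of the labels of its vertices, in order of position. There are $O(1)$ types, which we number by distinct integers.

The \emph{cell} $\alpha i$ is the set of vertices in position $i$ in stars of type $\alpha$. We identify it with the set of these stars. For cells $\mu$ and $\nu$, we write $T_{\mu\nu}$ for the corresponding block of a matrix $T$, and $T_{\mu\nu}^T$ for the transpose of that block. Each row and each column of $N_{\mu\nu}$ has at most one nonzero entry.

\begin{lem}\label{lem:types}
A link joins stars of different types. All links between two given types join the same pair of cells.
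\end{lem}
\begin{proof}
The centers of linked stars are at distance at most $3$, which proves the first claim. Suppose that a link joins a star $R$ of type $\alpha$ to a star $R'$ of type $\beta$, and that some link joins the cells $\alpha i$ and $\beta j$. Let $a$ be in position $i$ of $R$, and let $b$ be in position $j$ of $R'$. The label of $a$ shows that $a$ has a neighbor of color $\rho(b)$. This neighbor is within distance $1+2+1+2$ of $b$, so it equals $b$. Thus the unique link between $R$ and $R'$ joins $\alpha i$ to $\beta j$.
\end{proof}

\subsection{The classes}
Let $g$ be a function on the set of stars, and let $1\leq i\leq r$. For each star $R$ with a position $i$, put $g(R)$ in the row of its center and the column of its $i^{th}$ vertex, and put $-g(R)$ in the transposed entry. Call the resulting alternating matrix $S_i[g]$, and write $S_i=S_i[1]$.

Let $B_0$ be the alternating matrix supported on the links with two principal ends, and let $B_1$ be the one supported on the remaining links. In both, each link has entry $1$ in the row of its positive end.

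A tuple $\sigma$ is \emph{adequate} if its $L$--span contains:
\begin{itemize}
\item the matrices $S_1,\ldots,S_r,B_0,B_1$;
\item for any types $\alpha\neq\beta$, a matrix $S_1[g]$ with $g=1$ on type $\alpha$ and $g=0$ on type $\beta$.
\end{itemize}

\subsection{From orthogonal splittings to endomorphisms}\label{sec:endo}
Fix an adequate tuple $\sigma$ and a subspace $F\subset L^X$ with $0<\dim F\leq n/2$. Let $C$ be its orthogonal complement for $q_\sigma$, and put
\[s=\codim(F+C)=h_F\dim F.\]
We write $T\approx T'$ if $\rk(T-T')=O(s)$. This relation is preserved by transposing, by passing to blocks, by multiplying by arbitrary matrices, and by adding $O(1)$ relations.

Write $F+C=F\oplus C_1$ with $C_1\subset C$. Let $e$ be an idempotent with image $F$ which kills $C_1$. For $B$ in the span of $\sigma$ and $u,v\in F+C$, both $u^TBev$ and $u^Te^TBv$ equal $(eu)^TB(ev)$. Thus
\begin{equation}\label{eq:vanish}
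u^T(Be-e^TB)v=0\qquad\text{for all }u,v\in F+C.
\end{equation}
A bilinear form which vanishes on a subspace of codimension $s$ has rank at most $2s$, so
\begin{equation}\label{eq:adjoint}
Be\approx e^TB.
\end{equation}

\begin{lem}\label{lem:blocks}
The blocks of $e$ satisfy the following.
\begin{enumerate}
\item If $\mu$ is principal and $\nu$ has a different type, then $e_{\mu\nu}\approx0$.
\item Let $i,j\geq1$. Then $e_{\alpha i,\alpha i}\approx e_{\alpha0,\alpha0}^T$, and $e_{\alpha i,\beta j}\approx0$ if $\alpha i\neq\beta j$.
\item If $j\geq1$, then $e_{\alpha0,\alpha j}\approx0$.
\item For all cells $\mu$ and $\nu$, we have $N_{\mu\nu}e_{\nu\nu}\approx e_{\mu\mu}^TN_{\mu\nu}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $\mu$ and $\nu$ have types $\alpha$ and $\beta$, and take $B=S_1[g]$ as in the definition of adequacy. The columns of $e^TB$ indexed by $\nu$ vanish. The blocks $(\alpha0,\nu)$ and $(\alpha1,\nu)$ of $Be$ are $e_{\alpha1,\nu}$ and $-e_{\alpha0,\nu}$. Now apply~\eqref{eq:adjoint}.

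For (2), take $B=S_i$. The block $(\alpha0,\beta j)$ of~\eqref{eq:adjoint} reads
\[e_{\alpha i,\beta j}\approx\begin{cases}e_{\beta0,\alpha0}^T&\text{if }j=i,\\0&\text{if }j\neq i.\end{cases}\]
Together with (1), this proves (2). It also proves (4) for cells joined by star edges, since $N_{\mu\nu}$ is then the identity.

If stars of type $\alpha$ have at least two edges, choose a position $i\notin\{0,j\}$ and take $B=S_i$. The block $(\alpha i,\alpha j)$ of~\eqref{eq:adjoint} gives (3) in this case.

Now let a link join a cell $\mu$ of type $\alpha$ to a principal cell $\nu$ of type $\beta$. Let $B$ be whichever of $B_0,B_1$ contains this link, and let $\nu'$ be either principal cell of type $\beta$. The block $(\mu,\nu')$ of~\eqref{eq:adjoint} is
\[\sum_\xi B_{\mu\xi}e_{\xi\nu'}\approx\sum_\xi e_{\xi\mu}^TB_{\xi\nu'},\]
where $\xi$ runs over the cells.

On the left, only principal $\xi$ contribute. This is the definition of $B_0$ if $B=B_0$, and if $B=B_1$ it holds because $\mu$ is secondary. By (1) we may discard those $\xi$ which are not of type $\beta$. By Lemma~\ref{lem:types}, only $\xi=\nu$ remains.

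On the right, if $B=B_0$ then only principal $\xi$ contribute, and by (1) we may discard those which are not of type $\alpha$. If $B=B_1$ then only secondary $\xi$ contribute, and by (2) we may discard all $\xi\neq\mu$. In both cases, Lemma~\ref{lem:types} leaves only $\xi=\mu$, and only when $\nu'=\nu$.

Since $B_{\mu\nu}=\pm N_{\mu\nu}$, we obtain
\begin{equation}\label{eq:link}
N_{\mu\nu}e_{\nu\nu'}\approx\begin{cases}e_{\mu\mu}^TN_{\mu\nu}&\text{if }\nu'=\nu,\\0&\text{if }\nu'\neq\nu.\end{cases}
\end{equation}
Every link has a principal end, and transposing (4) exchanges $\mu$ and $\nu$. So the first case of~\eqref{eq:link} completes the proof of (4).

Finally, suppose that stars of type $\beta$ have one edge, and take $\nu=\beta0$ and $\nu'=\beta1$. By~\eqref{eq:link}, the rows of $e_{\beta0,\beta1}$ indexed by centers linked to a given cell $\mu$ have rank $O(s)$. Every such center lies on a link, and there are $O(1)$ cells. This completes the proof of (3).
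\end{proof}

Let $f$ be the block diagonal matrix with
\[f_{\mu\mu}=\begin{cases}e_{\mu\mu}^T&\text{if $\mu$ is positive},\\ e_{\mu\mu}&\text{if $\mu$ is negative}.\end{cases}\]

\begin{prop}\label{prop:endo}
We have $|\rk f-\dim F|=O(s)$, $Df=fD$, and $Nf\approx fN$.
\end{prop}
\begin{proof}
By parts (1)--(3) of Lemma~\ref{lem:blocks}, an off-diagonal block of $e$ has rank $O(s)$ unless its rows are indexed by leaves and its columns by centers. Thus $e\approx e'$, where $e'$ is block triangular and has the same diagonal blocks as $e$. Consequently,
\begin{align*}
\dim F+O(s)&\geq\rk e'\geq\sum_\mu\rk e_{\mu\mu}=\rk f,\\
n-\dim F+O(s)&\geq\rk(I-e')\geq\sum_\mu\rk(I-e_{\mu\mu})\geq n-\rk f.
\end{align*}
This proves the first claim. The second holds because $D$ is scalar on each cell.

For $\rho$--colors $x$ and $y$, let $J$ be obtained from $N$ by keeping the entries whose row is positive of color $x$ and whose column is negative of color $y$, and setting the others to zero. Lemma~\ref{lem:blocks}(4) gives $Jf\approx fJ$. The matrix $J$ is a partial permutation matrix. Since labels record the colors of neighbors, $JJ^T$ and $J^TJ$ are projections onto unions of cells, and so they commute with $f$. Hence
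\[J^Tf=J^TfJJ^T\approx J^TJfJ^T=fJ^T.\]
The matrix $N$ is the sum of the $O(1)$ matrices $J+J^T$, so $Nf\approx fN$.
\end{proof}

\subsection{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cheeger}]
Let $\tau$ assign to each star the number of its type, and set
\[\sigma=(S_1,\ldots,S_r,\,S_1[\tau],\,B_0,\,B_1).\]
If $r=1$, then there are no secondary vertices, so $B_1=0$ can be omitted. In characteristic zero this tuple is adequate, as one sees by taking $g=(\tau-\beta)/(\alpha-\beta)$.

Given $F$ with $0<\dim F\leq n/2$, construct $f$ as above and put $G=\im f$. By Proposition~\ref{prop:endo},
\[\dim(G+NG+DG)-\dim G=O(s),\]
and both $\dim G$ and $n-\dim G$ are at least $\dim F-O(s)$. Theorem~\ref{thm:dim} for $\Lambda$ now gives
\[h_\Lambda^2\big(\dim F-O(s)\big)\leq O(s).\]
Since $h_\Lambda\leq2$, we get $h_\Lambda^2\dim F=O(s)$. Lemma~\ref{lem:sub} then yields $h_F\geq c_d\,h_\gam^2$. The upper bound on $h_\sigma$ is Lemma~\ref{lem:upper}.
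\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rank of $A(\gam)$ is the number of vertices of $\gam$. The largest rank of the centralizer of a nontrivial element is one more than the maximum valence~\cite[Corollary 3.3]{FKK}. So conditions (1) and (2) say that the graphs grow and have bounded valence. Under these conditions, Theorem~\ref{thm:cheeger} and Lemma~\ref{lem:upper} show that (3) is equivalent to $\inf_ih_{\gam_i}>0$. Lemma~\ref{lem:upper} also bounds the $q$--valences. The upper bounds on the least $k$ come from Theorem~\ref{thm:cheeger}, after padding the tuples with zeros. The lower bounds come from Proposition~\ref{prop:lower}.
\end{proof}

\section{Few classes over an arbitrary field}\label{sec:field}

In positive characteristic the orthogonal projections used for Theorem~\ref{thm:dim} are not available. Instead, we add classes which force $f$ to be close in rank to a diagonal matrix. The averaging step in the next lemma is adapted from Razborov's argument on submodular complexity measures~\cite{Razborov}.

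\begin{lem}\label{lem:digits}
Let $x$ be a square matrix over $L$, indexed by a set $W\subset\{1,\ldots,b\}^t$ of words. Suppose that for each $u\leq t$ there is a matrix $x_u$, block diagonal for the partition of $W$ by the $u^{th}$ letter, with $\rk(x-x_u)\leq\eta$. Then $\rk(x-\Delta)\leq24t\eta$ for some diagonal matrix $\Delta$.
\end{lem}
\begin{proof}
For $A\subset W$, let $\gamma_x(A)$ be the rank of the submatrix of $x$ with rows $A$ and columns $W\setminus A$. For $0\leq u\leq t$, choose a uniformly random set of words of length $u$, and let $A_u$ consist of the elements of $W$ having a prefix in this set.

On each block of $x_u$ the $u^{th}$ letter is constant, so the intersections of $A_u$ and of $A_{u-1}$ with this block have the same distribution. Rank is additive over the blocks, whence $\EE\gamma_{x_u}(A_u)=\EE\gamma_{x_u}(A_{u-1})$. Therefore
\[\EE\gamma_x(A_u)\leq\EE\gamma_x(A_{u-1})+2\eta.\]
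The set $A_0$ is empty or all of $W$, so $\EE\gamma_x(A_t)\leq2t\eta$. Here $A_t$ is a uniformly random subset of $W$.

Choose disjoint sets $R,R'\subset W$ of the largest common size $m$ for which $x_{RR'}$ is invertible, allowing $m=0$. Keeping each row of a matrix with probability $1/2$ retains at least half of the rank in expectation, and the same holds for columns. Since $R\cap A_t$ and $R'\setminus A_t$ are independent, $\EE\gamma_x(A_t)\geq m/4$. Thus $m\leq8t\eta$.

The matrix $x-x_{WR'}(x_{RR'})^{-1}x_{RW}$ vanishes on the rows $R$ and on the columns $R'$. By maximality of $m$, it also vanishes at $(a,a')$ whenever $a\neq a'$ both lie outside $R\cup R'$. So it becomes diagonal once the rows $R'$ and the columns $R$ are set to zero. Hence $x$ is within rank $3m$ of a diagonal matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $b=\lceil n^{1/t}\rceil$, and assign to the stars distinct words in $\{1,\ldots,b\}^t$. Let $g_{\alpha,u,y}$ be the indicator function of the stars of type $\alpha$ whose $u^{th}$ letter is $y$. Let $\sigma$ consist of $S_1,\ldots,S_r,B_0,B_1$ and all of the $S_1[g_{\alpha,u,y}]$. These are $O(tb)$ classes. Summing over $y$ shows that $\sigma$ is adequate over every field. Given $F$, define $s$, $e$ and $f$ as in Subsection~\ref{sec:endo}.

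Fix a type $\alpha$ and an index $u$, and put $x=e_{\alpha0,\alpha0}^T$ and $x'=e_{\alpha1,\alpha1}$. These act on the space with basis the stars of type $\alpha$. Let $P_y$ be the coordinate projection of this space onto the stars with $u^{th}$ letter $y$. For $B=S_1[g_{\alpha,u,y}]$, the block $(\alpha0,\alpha1)$ of $Be-e^TB$ is $P_yx'-xP_y$.

For $i=0,1$, let $Y_i$ be the space of vectors in $F+C$ supported on the cell $\alpha i$. It has codimension at most $s$ among all vectors supported on that cell. The annihilator $Y_0^\perp$ for the standard dot product therefore has dimension at most $s$. By~\eqref{eq:vanish},
\[x(P_yY_1)\subset\im P_y+Y_0^\perp\qquad\text{for every }y.\]
We can thus choose a matrix $x_u$, preserving each $\im P_y$, such that $x-x_u$ maps each $P_yY_1$ into $Y_0^\perp$. Since $\bigoplus_yP_yY_1$ contains $Y_1$, we have $\rk(x-x_u)\leq2s$.

Lemma~\ref{lem:digits} now shows that $x$ is within rank $O(ts)$ of a diagonal matrix. By Lemma~\ref{lem:blocks}(2), the same holds for every diagonal block of $f$. So $\rk(f-\Delta)=O(ts)$ for some diagonal matrix $\Delta$. Let $A=\{a\mid\Delta_{aa}\neq0\}$. Proposition~\ref{prop:endo} gives
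\[\big||A|-\dim F\big|=O(ts),\qquad\rk(\Delta N-N\Delta)=O(ts).\]

The submatrix of $\Delta N-N\Delta$ with rows $A$ and columns $X\setminus A$ has the same rank as the corresponding submatrix of $N$. The latter has at most $d$ nonzero entries in each row and column. Its rank is therefore at least $|\partial_\Lambda A|/d$ and at least $|\partial_\Lambda(X\setminus A)|/d$. It follows that
\[h_\Lambda\big(\dim F-O(ts)\big)\leq h_\Lambda\min\{|A|,\,n-|A|\}=O(ts).\]
Using $h_\Lambda\leq2$ and Lemma~\ref{lem:sub}, we conclude that $h_F\geq c_d\,h_\gam/t$.
\end{proof}

\end{document}
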